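\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\def\cH{\mathcal H}
\def\cR{\mathcal R}
\def\TT{\mathbb T}
\def\bu{\mathbf u}
\def\fp{\mathfrak p}
\def\eps{\epsilon}
\def\ta{\tilde\alpha}
\def\tb{\tilde\beta}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Spin volumes of all strata, cylinder by cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every stratum of abelian differentials with zeros of even order, and every $k$, we give a closed formula for the contribution of $k$-cylinder square-tiled surfaces to the difference between the even and odd Masur--Veech volumes. The heights of the cylinders may carry arbitrary bounded weights. The formula of Bud, Politopoulos and Velstra is the case of a single zero, summed over $k$. Our result comes from an exact signed count of square-tiled surfaces with prescribed cylinders. It implies that odd parity outweighs even parity for every possible number of cylinders, and that in large genus almost all of the difference comes from one-cylinder surfaces. We also determine the $k$-cylinder contribution to each connected component of the minimal stratum.
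\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Setting and motivation}
Fix positive odd integers $\mu=(\mu_1,\dots,\mu_n)$ with sum $|\mu|=2g-2+n$. Let $\cH(\mu)$ be the stratum of abelian differentials $X=(C,x_1,\dots,x_n,\varphi)$ of genus $g$ with $\operatorname{div}\varphi=\sum(\mu_i-1)x_i$. Its dimension is $D=|\mu|+1$. In this notation the minimal stratum is $\cH(2g-1)$.

The Masur--Veech volume of $\cH(\mu)$ measures the growth of the number of square-tiled surfaces in it. Each of these surfaces is a union of horizontal cylinders, so the volume splits according to the number of cylinders. It also splits according to spin parity. This paper determines how the two splittings interact.

\subsection*{Spin parity}
The line bundle $\theta=\mathcal O_C(\frac12\operatorname{div}\varphi)$ is a theta characteristic. The sign $\sigma(X)=(-1)^{h^0(C,\theta)}$ is locally constant on $\cH(\mu)$ by \cite{Ati,Mum}. We call $X$ even if $\sigma(X)=1$ and odd otherwise.

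\subsection*{Volumes}
Let $\TT=\mathbb C/\mathbb Z[i]$. A \emph{cover of type $\mu$} is a finite branched cover $f\colon C\to\TT$ with distinct marked points $x_i\in f^{-1}(0)$ of ramification index $\mu_i$, and with no other ramification. The connected ones, equipped with $f^*dz$, are the \emph{square-tiled surfaces} in $\cH(\mu)$. Cutting along the horizontal saddle connections between marked points leaves cylinders. Each has an integer width (circumference) $w$ and an integer height $h$.

Let $\bu=(u_1,u_2,\dots)$ be a bounded sequence of complex numbers. Let $\bu(X)$ be the product over the cylinders of $X$ of the numbers $u_h$, where $h$ is the height. We put
\begin{equation}\label{eq:def}
\Vol^\pm(\mu;\bu)=2D\lim_{N\to\infty}N^{-D}\sum_{\operatorname{area}X\le N}\frac{\sigma(X)\,\bu(X)}{|\Aut X|},
\end{equation}
summing over square-tiled surfaces. The limit exists by Lemma \ref{lem:abel}. When all $u_h$ equal $u$ we write
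\[\Vol^\pm(\mu;u)=\sum_k\Vol^\pm_k(\mu)\,u^k .\]
So $\Vol_k^\pm(\mu)$ is the contribution of $k$-cylinder surfaces to the even volume, minus their contribution to the odd volume. By \cite{Zor,EO}, the value at $u=1$ is the difference $\Vol^\pm(\mu)$ of the two volumes. In this normalization $\cH(3)$ has volume $\pi^4/120$.

\subsection*{Earlier work}
Let $\varpi(t)=\sum_{j\ge2}B_jt^j/j$, where the $B_j$ are the Bernoulli numbers. The main theorem of Bud, Politopoulos and Velstra \cite{BPV}, a spin analogue of Sauvaget's formula \cite{Sau}, is
\begin{equation}\label{eq:BPV}
\Vol^\pm(2g-1)=\frac{2(2\pi i)^{2g}}{(2g-1)!}\,a_g^\pm,\qquad
(2g-1)a_g^\pm=\frac1{1-2g}[t^{2g}]\,e^{(1-2g)\varpi(t/\sqrt2)} .
\end{equation}
Their proof is intersection-theoretic. For general $\mu$, the total difference $\Vol^\pm(\mu)$ was computed by Chen, M\"oller, Sauvaget and Zagier \cite[Section 6]{CMSZ}. They started from the signed count of torus covers by degree due to Eskin, Okounkov and Pandharipande \cite{EOP}. These results do not record the number of cylinders.

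Without signs, one-cylinder contributions were computed for all strata in \cite{DGZZ}, and Yakovlev \cite{Yak} computed all $k$-cylinder contributions for the minimal stratum. With signs, the case $k=1$ is essentially contained in Delecroix's enumeration of Rauzy classes \cite{Del}. A cylinder refinement of \eqref{eq:BPV} for the minimal stratum is put forward in Yakovlev's thesis \cite{Yak2}. To our knowledge it is conditional there on a polynomiality property of ribbon graph counts. We claim no priority for the statement of that special case, which is \eqref{eq:minimal} below.

\subsection*{Statement of the main result}
Let $S(b,j)$ be the Stirling numbers of the second kind. For integers $e>b\ge1$ define
\[
\zeta_b(e;\bu)=\sum_{j=1}^b(j-1)!\,S(b,j)\sum_{h_1,\dots,h_j\ge1}\frac{u_{h_1}\cdots u_{h_j}}{(h_1+\dots+h_j)^e}.
\]
For a constant sequence this is a combination of Riemann zeta values:
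\begin{equation}\label{eq:zeta}
\zeta_b(e;u)=\sum_{j=1}^bS(b,j)\,u^j\sum_{h\ge1}\frac{(h-1)\cdots(h-j+1)}{h^e},
\qquad \zeta_b(e;1)=\zeta(e-b+1).
\end{equation}
For a subset $B\subseteq[n]=\{1,\dots,n\}$ with $b\ge1$ elements, put
\[
W_B=\sum_{(s_i)\in\mathbb Z_{>0}^B}(2s-b)!\;\zeta_b(2s-b+1;\bu)\prod_{i\in B}2\mu_i\,t_i^{2s_i},
\qquad\text{where } s=\sum_{i\in B}s_i .
\]
A \emph{hypergraph} on $[n]$ is a set $H$ of subsets of $[n]$, each with at least two elements. If $H$ is connected then $\sum_{B\in H}(|B|-1)\ge n-1$. A \emph{hypertree} is a connected hypergraph for which equality holds. For $n=1$ the only hypertree is the empty one.

\begin{theorem}[Main Theorem]\label{thm:main}
For all $\mu$ and $\bu$ as above,
\[
\Vol^\pm(\mu;\bu)=-\frac{2^{2-g-n}}{|\mu|!\,\prod_i\mu_i^2}\;
[t_1^{\mu_1+1}\cdots t_n^{\mu_n+1}]\;
e^{W_{\{1\}}+\dots+W_{\{n\}}}\sum_{H}\prod_{B\in H}W_B,
\]
where $H$ runs over the hypertrees on $[n]$.
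\end{theorem}

For $n=1$, write $\Vol^\pm(2g-1;u)=\frac{2(2\pi i)^{2g}}{(2g-1)!}a_g^\pm(u)$ and $\mathcal F^\pm(t,u)=1+\sum_{g>0}(2g-1)a_g^\pm(u)t^{2g}$. The theorem then reads
\begin{equation}\label{eq:minimal}
[t^{2g}]\,\mathcal F^\pm(t,u)=\frac1{1-2g}[t^{2g}]\,e^{(1-2g)\,u\,\varpi(t/\sqrt2)},
\qquad [t^{2g}]\,\mathcal F^\pm(t,u)^{2g}=2^{-g}B_{2g}\,u .
\end{equation}
Setting $u=1$ recovers \eqref{eq:BPV} and its inverse form.

\subsection*{An exact count}
The Main Theorem is the leading asymptotics of a formula that holds in every degree. Give each cylinder of width $w$ and height $h$ a formal weight $y_{w,h}$, and put $y_w=\sum_hy_{w,h}$. Let
\[Z^\bullet(\mu)=\sum_X\frac{\sigma(X)}{|\Aut X|}\prod_{\text{cylinders}}y_{w,h},\]
summed over the covers of type $\mu$ in which every connected component has a marked point. The sign is multiplicative over components. Let $Z(\mu)$ be the same sum over connected covers. For odd $m$ set
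\[
A_m(z)=\prod_{j=1}^{(m-1)/2}\bigl(z-(j-\tfrac12)^2\bigr),\qquad
\rho_m(z,w)=\frac{z-(w+\frac m2)^2}{z-(w-\frac m2)^2}=1-\frac{2mw}{z-(w-\frac m2)^2}.
\]
For $i<j$ set
\[
K_{ij}=\frac{\Delta_{(\mu_i-\mu_j)/2}(z_i,z_j)}{\Delta_{(\mu_i+\mu_j)/2}(z_i,z_j)},
\qquad \Delta_c(z,z')=(z-z')^2-2c^2(z+z')+c^4 .
\]
We expand $K_{ij}$ and $\rho_{\mu_i}(z_i,w)$ as power series in $z_2/z_1,\dots,z_n/z_{n-1},1/z_n$. On such series we define
\[
\cR[\Psi]=[z_1^{-1}\cdots z_n^{-1}]\ \Psi\prod_{i=1}^n\frac{-A_{\mu_i}(z_i)}{2^{(\mu_i+1)/2}\mu_i^2}.
\]

\begin{theorem}[Cylinder$^\pm$ formula]\label{thm:exact}
We have
\[
Z^\bullet(\mu)=\cR\Bigl[\prod_{i<j}K_{ij}\prod_{w\ge1}\Bigl(1+y_w\bigl(1-\textstyle\prod_i\rho_{\mu_i}(z_i,w)\bigr)\Bigr)\Bigr].
\]
In particular, consider the square-tiled surfaces in $\cH(2g-1)$ whose cylinders have widths and heights $(w_1,h_1),\dots,(w_k,h_k)$. If two widths coincide, there are as many even surfaces as odd ones. Otherwise the number of even surfaces minus the number of odd ones is
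\[
-2^{k-g}(2g-1)^{k-2}\,w_1\cdots w_k\;[z^{-1}]\,
\frac{\prod_{j=1}^{g-1}\bigl(z-(j-\frac12)^2\bigr)}{\prod_{a=1}^k\bigl(z-(w_a-g+\frac12)^2\bigr)} .
\]
\end{theorem}

The corresponding formula for $Z(\mu)$ is Lemma \ref{lem:connected}.

\subsection*{Outline of the proof}
The formula of \cite{EOP} is a sum over strict partitions $\lambda$, which index representations. We show that its term indexed by $\lambda$ is exactly the signed count of the covers whose horizontal monodromy has cycle type $\lambda$, and that all other cycle types contribute zero. This follows from Serre's description of the parity and from Schur's character values on classes with distinct parts. The horizontal monodromy records the cylinders, so a residue formula for spin characters then gives Theorem \ref{thm:exact}. Its connected part is a sum over connected hypergraphs, and only hypertrees contribute to the volume.

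\subsection*{Consequences}
A square-tiled surface in $\cH(\mu)$ has at most $g+n-1$ cylinders, since their core curves cut it into at most $n$ pieces.

\begin{corollary}\label{cor:sign}
\begin{enumerate}
\item For every $1\le k\le g+n-1$, the number $\Vol_k^\pm(\mu)$ is strictly negative and lies in $\mathbb Q[\zeta(2),\zeta(3),\dots,\zeta(D)]$.
\item We have $\Vol_1^\pm(\mu)=-2^{2-g}\zeta(D)/\prod_i\mu_i$. Uniformly over all $\mu$ with entries at least $3$,
\[\sum_{k\ge2}|\Vol_k^\pm(\mu)|=O(1/g)\cdot|\Vol_1^\pm(\mu)|.\]
\end{enumerate}
\end{corollary}

For the minimal stratum we also compute the hyperelliptic contribution, which separates all connected components. For $n\ge2$ we determine only the difference of the two parities and not their sum.

\subsection*{Outline of the paper}
\begin{itemize}
\item Section \ref{sec:covers} collects the results on covers and spin characters that we use.
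\item Section \ref{sec:exact} proves Theorem \ref{thm:exact}.
\item Section \ref{sec:volume} deduces the Main Theorem.
\item Section \ref{sec:sign} proves Corollary \ref{cor:sign}.
\item Section \ref{sec:hyp} treats the hyperelliptic component.
\end{itemize}

\section{Covers}\label{sec:covers}

\subsection{Cylinder diagrams}
The following lemma is standard, cf.\ \cite[Section 1.1]{DGZZ}. We include a proof because of the weights.

\begin{lemma}\label{lem:abel}
The limit \eqref{eq:def} exists, and
\[\Vol^\pm(\mu;\bu)=\frac2{|\mu|!}\lim_{\eps\to0^+}\eps^D\,Z(\mu)\Big|_{y_{w,h}=u_he^{-\eps wh}} .\]
\end{lemma}

\begin{proof}
A \emph{cylinder diagram} consists of the ribbon graph of the $|\mu|$ horizontal saddle connections and the pairing of its boundary components by the cylinders. There are finitely many diagrams. Fix one, with $k$ cylinders. A surface with this diagram is given by the heights $h_a$, the twists modulo the widths $w_a$, and the lengths of the saddle connections. The two boundaries of each cylinder have equal length, which imposes $k-1$ independent conditions. So the lengths range over a rational convex cone of dimension $D-k$. The space of real parameters is connected, hence $\sigma$ is constant on it.

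Fix the heights. Up to the symmetry factor of the diagram, the number of surfaces of area at most $N$ is the sum of $w_1\cdots w_k$ over the lattice points of the $N$-th dilate of a bounded polytope. After division by $N^D$ it converges to an integral.

Choose $D-k$ saddle connections whose lengths determine the others, one of them on the boundary of a highest cylinder. Its length is at most $N/\max h_a$, the other lengths are at most $N$, and $w_a\le N/h_a$. The count is therefore at most $N^D\prod_ah_a^{-1-1/k}$. By dominated convergence, the limit \eqref{eq:def} exists and is the sum of the contributions of all diagrams and heights.

Finally, if $\sum_{d\le N}c_d=cN^D+o(N^D)$, then $\eps^D\sum_dc_de^{-\eps d}\to D!\,c$ by partial summation.
\end{proof}

\subsection{Parity and monodromy}
A cover of type $\mu$ and degree $d$ has horizontal and vertical monodromies $\alpha,\beta\in S_d$. All cycles of $\gamma=[\alpha,\beta]=\alpha\beta\alpha^{-1}\beta^{-1}$ have odd length.

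Let $\tilde S_d\subset\mathrm{Pin}(d)$ be the preimage of the group of permutation matrices. A permutation $\gamma$ with only odd cycles has no eigenvalue $-1$. Hence $\gamma=\exp M$ for a unique real skew matrix $M$ with eigenvalues in $i(-\pi,\pi)$. We denote by $\gamma^+\in\tilde S_d$ the exponential of $M$ in $\mathrm{Spin}(d)$. It is the lift with positive trace on spinors. The map $\gamma\mapsto\gamma^+$ commutes with conjugation and with inversion.

Define $\eta(\alpha,\beta)=\pm1$ by $[\ta,\tb]=\eta(\alpha,\beta)\,\gamma^+$, where $\ta,\tb$ are arbitrary lifts. Put $\delta(\alpha,\beta)=1$ if $\alpha$ and $\beta$ are both even permutations, and $\delta(\alpha,\beta)=-1$ otherwise. The next lemma is the torus case of a theorem of Serre \cite{Ser}. We recall the argument to fix the signs.

\begin{lemma}\label{lem:serre}
Every cover $X$ of type $\mu$, connected or not, satisfies $\sigma(X)=(-1)^d\,\delta(\alpha,\beta)\,\eta(\alpha,\beta)$.
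\end{lemma}

\begin{proof}
Let $E=f_*\theta$, so that $h^0(E)=h^0(\theta)$. Choose a coordinate disc $|z|\le1$ around $0\in\TT$. A point of index $m$ above $0$ has a coordinate $\xi$ with $\xi^m=z$. It contributes to $E$ the local basis $\xi^j$, $|j|<m/2$, and $\operatorname{Tr}(\xi^j\xi^{j'})$ equals $m$ if $j+j'=0$ and $0$ otherwise. Thus the trace form makes $E$ an orthogonal bundle.

We describe a real form $E_{\mathbb R}$ on which the trace form is positive definite. Outside the disc, take the flat bundle of real functions on the fibres of $f$. Over the disc, take the sums $\sum c_j\xi^j$ with $c_{-j}=\bar c_j$. The two descriptions agree on $|z|=1$. Parallel transport around this circle rotates $c_j$ uniformly through the angle $-2\pi j/m\in(-\pi,\pi)$. This path of rotations lifts to a path from $1$ to $\gamma^+$. Hence $\eta=1$ exactly when $E_{\mathbb R}$ has a Pin structure. Since $w_1^2=0$ on $\TT$, we get $\eta=(-1)^{w_2(E_{\mathbb R})}$. Also $\delta=(-1)^{q(w_1(E_{\mathbb R}))}$, where $q(0)=0$ and $q(a)=1$ for each nonzero $a\in H^1(\TT,\mathbb Z/2)$.

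By \cite{Ati,Mum}, the parity of $h^0$ of an orthogonal bundle on $\TT$ is a deformation invariant, so it depends only on the topological real form. It is additive in direct sums. So is $\operatorname{rank}+\,q(w_1)+w_2$, because $q(a+b)=q(a)+q(b)+a\cup b$. These two invariants agree modulo $2$ on the four flat real line bundles. Real bundles on $\TT$ are stably classified by their rank, $w_1$ and $w_2$, so these line bundles generate $KO(\TT)$. The two invariants therefore agree on $E_{\mathbb R}$.
\end{proof}

\subsection{Spin characters}
A partition is \emph{strict} if its parts are distinct. Let $\lambda$ be a strict partition of $d$ with $\ell=\ell(\lambda)$ parts, and let $\nu$ be a partition of $d$ into odd parts. Write $p_\nu$ for the product of power sums. The coefficient of the Schur function $P_\lambda$ in $p_\nu$ is
\begin{equation}\label{eq:X}
X^\lambda_\nu=[\xi_1^{\lambda_1}\cdots\xi_\ell^{\lambda_\ell}]\ p_\nu(\xi_1,\dots,\xi_\ell)\prod_{a<b}\frac{1-\xi_b/\xi_a}{1+\xi_b/\xi_a}.
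\end{equation}
Moreover
\[
X^\lambda_{1^d}=d!\,G(\lambda),\qquad G(\lambda)=\prod_a\frac1{\lambda_a!}\prod_{a<b}\frac{\lambda_a-\lambda_b}{\lambda_a+\lambda_b};
\]
see \cite[III.8]{Mac}. A representation of $\tilde S_d$ is \emph{spin} if the central element $-1$ acts as $-1$.

\begin{theorem}[Schur \cite{Sch}; see {\cite[Section 7]{Ste}}]\label{thm:schur}
The irreducible spin representations $V$ of $\tilde S_d$ are indexed by the strict partitions $\lambda$ of $d$, as follows.
\begin{enumerate}
\item If $d-\ell(\lambda)$ is odd, there are two, exchanged by tensoring with $\sgn$. For an odd permutation $\alpha$, the number $|\tr_V\ta|^2$ is $\frac12\prod_a\lambda_a$ if $\alpha$ has cycle type $\lambda$, and $0$ otherwise.
\item If $d-\ell(\lambda)$ is even, there is one. It has an involution $J$ that commutes with even elements and anticommutes with odd elements. For an even permutation $\alpha$, the number $|\tr_V(J\ta)|^2$ is $\prod_a\lambda_a$ if $\alpha$ has cycle type $\lambda$, and $0$ otherwise.
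\item In both cases, if $\gamma$ has cycle type $\nu$ with odd parts, then
\[\tr_V(\gamma^+)/\dim V=2^{(\ell(\nu)-d)/2}\,X^\lambda_\nu/X^\lambda_{1^d}.\]
\end{enumerate}
\end{theorem}

The normalized character is
\[\fp_\mu(\lambda)=\frac{X^\lambda_{\mu\cup1^{d-|\mu|}}}{(d-|\mu|)!\;G(\lambda)}\quad\text{if } d\ge|\mu|,\qquad \fp_\mu(\lambda)=0\quad\text{if } d<|\mu|.\]
By a theorem of Ivanov \cite{Iva} (see also \cite[Proposition 3.2]{Mat}), $\fp_\mu$ is a polynomial in the odd power sums $\sum_a\lambda_a^{2j-1}$. We may therefore evaluate it on any finite complex vector. Its value does not change when a pair of entries $x,-x$ is removed.

\section{The cylinder$^\pm$ formula}\label{sec:exact}

\subsection{Fixing the horizontal monodromy}
The sum of the next identity over $\lambda$ is the case of one branch point in \cite[Theorem 2]{EOP}. We need it term by term. Here $n=0$ is allowed.

\begin{proposition}\label{prop:diagonal}
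Let $\lambda$ be any partition of $d$. Summing over all covers of type $\mu$, connected or not, whose horizontal monodromy has cycle type $\lambda$, we have
\[
\sum_X\frac{\sigma(X)}{|\Aut X|}=
\begin{cases}(-1)^{\ell(\lambda)}\,\dfrac{2^{1-g}}{\prod_i\mu_i}\,\fp_\mu(\lambda)&\text{if $\lambda$ is strict,}\\[2mm]0&\text{otherwise.}\end{cases}
\]
\end{proposition}

\begin{proof}
We may assume $d\ge|\mu|$. Let $\mathcal A$ be the quotient of $\mathbb C[\tilde S_d]$ that identifies the central element $-1$ with the scalar $-1$. Its normalized regular trace is $\tau=\sum_V\frac{\dim V}{d!}\tr_V$, summed over irreducible spin representations. It satisfies $\tau(1)=1$ and vanishes on lifts of nontrivial permutations.

Let $\Omega=\sum(\gamma_1\cdots\gamma_n)^+\in\mathcal A$, summed over the ordered tuples of disjoint cycles of lengths $\mu_1,\dots,\mu_n$. A cycle of length one means a choice of a point. The element $\Omega$ is central and has $d!/((d-|\mu|)!\prod\mu_i)$ terms. By Theorem \ref{thm:schur}(3), it acts on a representation $V$ indexed by $\kappa$ as the scalar
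\[\omega_V=2^{1-g}\,\fp_\mu(\kappa)\big/\textstyle\prod_i\mu_i .\]

The set of terms of $\Omega$ is stable under inversion. Hence $\tau(\Omega[\ta,\tb])$ is $\eta(\alpha,\beta)$ times the number of ways of marking the cover $(\alpha,\beta)$ so that it has type $\mu$, and it is zero if there is no such marking. Fix $\alpha$ of cycle type $\lambda$, and let $c_\lambda$ be the order of its centralizer. By Lemma \ref{lem:serre}, the sum to be computed is
\begin{equation}\label{eq:trace}
\frac{(-1)^d}{c_\lambda}\sum_V\omega_V\,\frac{\dim V}{d!}\tr_V(\ta R),
\qquad R=\sum_{\beta\in S_d}\delta(\alpha,\beta)\,\tb\ta^{-1}\tb^{-1}.
\end{equation}

\textbf{Case 1: $\alpha$ is odd.} Then $\delta(\alpha,\beta)=-1$ for all $\beta$. So $R$ is central and acts on $V$ as $-\frac{d!}{\dim V}\overline{\tr_V\ta}$. The term of $V$ in the sum is $-\omega_V|\tr_V\ta|^2$. It vanishes if $V\cong V\otimes\sgn$. By Theorem \ref{thm:schur}(1), the sum over $V$ is zero unless $\lambda$ is strict. In that case it is $-\omega_V\prod\lambda_a$, with $V$ indexed by $\lambda$.

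\textbf{Case 2: $\alpha$ is even.} Then $\delta(\alpha,\beta)=\sgn\beta$, so $R$ intertwines $V$ with $V\otimes\sgn$. By Schur's lemma, $R$ vanishes on the representations in Theorem \ref{thm:schur}(1) and is a multiple of $J$ on the others. Since $\tr_V(JR)=d!\,\tr_V(J\ta^{-1})$, the multiple is $\frac{d!}{\dim V}\overline{\tr_V(J\ta)}$. The term of $V$ is thus $\omega_V|\tr_V(J\ta)|^2$. By Theorem \ref{thm:schur}(2), the sum over $V$ is zero unless $\lambda$ is strict. In that case it is $\omega_V\prod\lambda_a$, with $V$ indexed by $\lambda$.

For strict $\lambda$ we have $c_\lambda=\prod\lambda_a$. As $(-1)^d\sgn\alpha=(-1)^{\ell(\lambda)}$, the expression \eqref{eq:trace} has the stated value in both cases.
\end{proof}

\subsection{A residue formula}
For $n=1$ the next lemma is a form of a formula of Ivanov \cite{Iva}, which is also used in \cite[Section 6]{CMSZ}.

\begin{lemma}\label{lem:residue}
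For every complex vector $\lambda=(\lambda_1,\dots,\lambda_\ell)$,
\[\frac{2^{1-g}}{\prod_i\mu_i}\,\fp_\mu(\lambda)=\cR\Bigl[\prod_{i<j}K_{ij}\prod_{i,a}\rho_{\mu_i}(z_i,\lambda_a)\Bigr].\]
\end{lemma}

\begin{proof}
Write $\mu=(\mu',m)$. We claim that
\begin{equation}\label{eq:step}
\fp_\mu(\lambda)=-\frac1{2m}[z^{-1}]\ A_m(z)\prod_a\rho_m(z,\lambda_a)\cdot\fp_{\mu'}\bigl(\lambda,\sqrt z-\tfrac m2,-\sqrt z-\tfrac m2\bigr),
\end{equation}
with the expansion taken at $z=\infty$. The last factor is a polynomial in $z$, and both sides are polynomials in $\lambda$. By Zariski density, we may assume that $\lambda$ is a partition whose parts and successive differences all exceed $|\mu|$. Subtracting $m$ from the $a$-th part then gives a strict partition $\lambda^{(a)}$, and \eqref{eq:X} yields
\[\fp_\mu(\lambda)=\sum_a\frac{G(\lambda^{(a)})}{G(\lambda)}\,\fp_{\mu'}(\lambda^{(a)}).\]
The coefficient of $z^{-1}$ in \eqref{eq:step} is the sum of the residues at the distinct points $z=(\lambda_a-m/2)^2$. At such a point $\rho_m(z,\lambda_a)$ has residue $-2m\lambda_a$, and
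\[
\lambda_aA_m(z)=\frac{\lambda_a!}{(\lambda_a-m)!},\qquad
\rho_m(z,\lambda_b)=\frac{(\lambda_a-m-\lambda_b)(\lambda_a+\lambda_b)}{(\lambda_a-m+\lambda_b)(\lambda_a-\lambda_b)}\quad(b\ne a).
\]
The two extra arguments of $\fp_{\mu'}$ become $\lambda_a-m$ and $-\lambda_a$, and the second cancels the entry $\lambda_a$. So the residue is $-2m\,\fp_{\mu'}(\lambda^{(a)})\,G(\lambda^{(a)})/G(\lambda)$. This proves \eqref{eq:step}.

Multiplying out gives
\[\rho_{\mu_i}\bigl(z_i,\sqrt{z_n}-\tfrac{\mu_n}2\bigr)\,\rho_{\mu_i}\bigl(z_i,-\sqrt{z_n}-\tfrac{\mu_n}2\bigr)=K_{in}.\]
Since $2^{1-g}=\prod_i2^{(1-\mu_i)/2}$, the lemma follows from \eqref{eq:step} by induction on $n$, starting from $\fp_\emptyset=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Weight each cycle of length $w$ of the horizontal monodromy by a variable $q_w$. By Proposition \ref{prop:diagonal} and Lemma \ref{lem:residue}, the signed generating series of all covers of type $\mu$ is
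\[\cR\Bigl[\prod_{i<j}K_{ij}\prod_{w\ge1}\bigl(1-q_w\textstyle\prod_i\rho_{\mu_i}(z_i,w)\bigr)\Bigr].\]
For $n=0$ this is $\prod_w(1-q_w)$. Dividing by this product removes the components with no marked point. A cylinder of width $w$ and height $h$ accounts for $h$ cycles of length $w$, and
\[\frac{1-q_w\rho}{1-q_w}=1+\frac{q_w}{1-q_w}(1-\rho).\]
This proves the formula under the specialization $y_{w,h}=q_w^h$, for which $y_w=q_w/(1-q_w)$.

A cover counted by $Z^\bullet(\mu)$ is equivalent to such a cover with all heights equal to one, together with a choice of a height for each cylinder. This equivalence respects isomorphisms. It also respects signs, because heights can be varied continuously. Hence $Z^\bullet(\mu)$ is a series in the $y_w$ alone. The substitution $y_w=q_w/(1-q_w)$ is invertible, so the formula holds in general.

For $n=1$ the covers counted are connected. They have no nontrivial automorphisms fixing the horizontal prongs at the zero, and in fact none at all: a nontrivial automorphism group would define a cyclic cover with a single branch point, which is impossible. The second statement is the coefficient of $\prod_ay_{w_a,h_a}$.
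\end{proof}

\section{Passing to volumes}\label{sec:volume}

\subsection{Connected covers}
For a nonempty set $B\subseteq[n]$, let $\Lambda_B(y;(r_i)_{i\in B})$ be the sum of those terms of the power series
\[\log\Bigl(1+y\bigl(1-\textstyle\prod_{i\in B}(1-r_i)\bigr)\Bigr)\]
that involve every $r_i$. Put $r_i(w)=1-\rho_{\mu_i}(z_i,w)$ and
\[
L_B=\sum_{w\ge1}\Lambda_B\bigl(y_w;(r_i(w))_{i\in B}\bigr)+\begin{cases}\log K_{ij}&\text{if }B=\{i<j\},\\0&\text{if }|B|\neq2.\end{cases}
\]

\begin{lemma}\label{lem:connected}
With $H$ running over the connected hypergraphs on $[n]$,
\[Z(\mu)=\cR\Bigl[e^{L_{\{1\}}+\dots+L_{\{n\}}}\sum_H\prod_{B\in H}(e^{L_B}-1)\Bigr].\]
\end{lemma}

\begin{proof}
The argument of $\cR$ in Theorem \ref{thm:exact} is $\prod_Be^{L_B}$. Write $e^{L_B}=1+(e^{L_B}-1)$ for $|B|\ge2$ and expand. This expresses $Z^\bullet(\mu)$ as the stated sum taken over all hypergraphs. The functional $\cR$ is multiplicative on series in disjoint sets of variables. Grouping hypergraphs by their connected components, we see that the right-hand sides of the lemma satisfy the relations
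\[Z^\bullet(\mu)=\sum_{\pi}\prod_{I\in\pi}Z\bigl((\mu_i)_{i\in I}\bigr),\]
where $\pi$ runs over the set partitions of $[n]$. The series of connected covers satisfy the same relations, and these determine them by induction on $n$.
\end{proof}

\subsection{Leading term}
We now substitute
\[y_{w,h}=u_he^{-\eps wh},\qquad z_i=(\eps t_i)^{-2}.\]
Then $y_w=U(\eps w)$, where $U(x)=\sum_hu_he^{-hx}$ satisfies $|U(x)|\le\sup|u_h|/(e^x-1)$. Each coefficient of $L_B$ is a finite linear combination of $1$ and of absolutely convergent sums $\sum_ww^ey_w^j$ with $j\ge1$. Lemma \ref{lem:connected} expresses $Z(\mu)$ as a polynomial in finitely many of these, so it remains valid after the substitution. All estimates below are for $\eps\to0^+$ and hold coefficientwise in the $t_i$. The reduction to trees parallels the analysis of cumulants in \cite{EO}.

\begin{lemma}\label{lem:leading}
If $|B|=b$, then $L_B=(-\eps)^{b-1}\bigl(W_B+o(1)\bigr)$.
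\end{lemma}

\begin{proof}
Every monomial of $\log K_{ij}$ has negative total degree in $z_i,z_j$. So $\log K_{ij}=O(\eps^2)$, which is negligible for $b=2$. With $x=\eps w$ we have
\[r_i(w)=\eps\,\frac{2\mu_i\,x\,t_i^2}{1-t_i^2(x-\eps\mu_i/2)^2}.\]
Consider a monomial $y^j\prod r_i^{a_i}$ of $\Lambda_B$ and put $a=\sum a_i$. Then $a\ge b$ and $1\le j\le a$. After substitution, each of its coefficients is $\eps^ax^aU(x)^j$ times a polynomial in $x$ and $\eps$. For $e\ge j$ the function $x^eU(x)^j$ is continuous and $O(e^{-x/2})$ on $(0,\infty)$, so its Riemann sums converge:
\[
\eps\sum_{w\ge1}(\eps w)^eU(\eps w)^j\longrightarrow\int_0^\infty x^eU(x)^j\,dx=e!\sum_{h_1,\dots,h_j}\frac{u_{h_1}\cdots u_{h_j}}{(h_1+\dots+h_j)^{e+1}}.
\]
The monomial therefore contributes $O(\eps^{a-1})$, and only the monomials with all $a_i=1$ matter.

Modulo the squares $r_i^2$ we have $\prod(1-r_i)=e^{-r}$, where $r=\sum r_i$. Moreover
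\[(1-e^{-r})^j=\sum_c(-1)^{c-j}j!\,S(c,j)\,r^c/c!.\]
So the coefficient of $\prod_{i\in B}r_i$ in $\Lambda_B$ is $(-1)^{b-1}\sum_j(j-1)!\,S(b,j)\,y^j$. It follows that $(-\eps)^{1-b}L_B$ tends to
\[\int_0^\infty\sum_{j=1}^b(j-1)!\,S(b,j)\,U(x)^j\prod_{i\in B}\Bigl(2\mu_i\sum_{s_i\ge1}x^{2s_i-1}t_i^{2s_i}\Bigr)dx=W_B.\qedhere\]
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{thm:main}]
We have $A_{\mu_i}(z_i)=z_i^{(\mu_i-1)/2}(1+O(\eps^2))$ and $\sum_i(\mu_i+1)/2=g-1+n$. In the variables $t_i$ this gives
\[\cR[\Psi]=\frac{(-1)^n\,\eps^{-|\mu|-n}}{2^{g-1+n}\prod_i\mu_i^2}\,[t_1^{\mu_1+1}\cdots t_n^{\mu_n+1}]\,\bigl(1+O(\eps^2)\bigr)\Psi.\]
By Lemma \ref{lem:leading}, the term of $H$ inside the brackets of Lemma \ref{lem:connected} is
\[(-\eps)^{\sum_{B\in H}(|B|-1)}\Bigl(e^{W_{\{1\}}+\dots+W_{\{n\}}}\prod_{B\in H}W_B+o(1)\Bigr).\]
The exponent is at least $n-1$, with equality exactly for hypertrees. Since $D=|\mu|+1$, only hypertrees contribute to the limit of $\eps^DZ(\mu)$, with sign $(-1)^n(-1)^{n-1}=-1$. Lemma \ref{lem:abel} now gives the theorem.
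\end{proof}

To deduce \eqref{eq:minimal}, use $2(2s-1)!\,\zeta(2s)=-(2\pi i)^{2s}B_{2s}/(2s)$. For $n=1$ this gives $W_{\{1\}}=(1-2g)\,u\,\varpi(2\pi it_1)$, hence the first identity. For the second, recall Lagrange inversion: if $x=te^{P(t)}$, then
\begin{equation}\label{eq:lagrange}
[x^N]\,e^{cP(t)}=\frac c{c-N}\,[t^N]\,e^{(c-N)P(t)}\qquad(c\ne N).
\end{equation}
Take $P(t)=u\,\varpi(t/\sqrt2)$ and $N=2g$. The case $c=1$ shows that $\mathcal F^\pm(x,u)=e^{P(t)}$. The limit $c\to2g$ is the second identity.

\begin{example}
For $\mu=(3,3)$ we have $\zeta_2(e;u)=u\zeta(e)+u^2(\zeta(e-1)-\zeta(e))$ and
\[\Vol^\pm(3,3;u)=-\frac{\zeta_2(7;u)}{18}-\frac{u\,\zeta(2)\,\zeta_2(5;u)}{45}-\frac{u^2\zeta(2)^2\,\zeta_2(3;u)}{180}.\]
At $u=1$ the odd zeta values cancel, leaving $-19\pi^6/151200=\pi^6/9450-\pi^6/4320$. This is the difference of the known volumes of the two components \cite{EMZ}.
\end{example}

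\section{Comparing the two parities}\label{sec:sign}

We first expand the Main Theorem into positive terms. A \emph{decorated tree} is a bipartite tree with black vertices $1,\dots,n$ and labelled white vertices $1,\dots,p$, together with integers $s_e\ge1$ on its edges whose sum at the black vertex $i$ is $(\mu_i+1)/2$. For a white vertex $a$, let $b_a$ be its degree and let $g_a=1+\sum_{e\ni a}(s_e-1)$. The tree has $n+p-1$ edges, so
\[g_a\ge1,\qquad\sum_ag_a=g,\qquad\sum_a(b_a-1)=n-1.\]
Represent each factor $W_B$ in Theorem \ref{thm:main} by a white vertex joined to the elements of $B$. The factors from the exponential become white leaves. We obtain
\begin{equation}\label{eq:trees}
\Vol^\pm(\mu;u)=-\frac{2^{2-g}}{\prod_i\mu_i}\sum_{p=1}^gT_p(u),
\end{equation}
where, summing over the decorated trees with $p$ white vertices,
\[T_p(u)=\frac1{p!\,|\mu|!}\sum\ \prod_{i=1}^n(2\mu_i)^{\deg i-1}\prod_{a=1}^p(2g_a+b_a-2)!\;\zeta_{b_a}(2g_a+b_a-1;u).\]

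\begin{proof}[Proof of Corollary \ref{cor:sign}]
(1) By \eqref{eq:zeta}, each decorated tree contributes a polynomial in $u$ with coefficients in $\mathbb Q[\zeta(2),\dots,\zeta(D)]$. The coefficient of $u^k$ is positive for $p\le k\le p+n-1$ and zero otherwise. A decorated tree exists for each $1\le p\le g$. Indeed, join one white vertex to all black vertices, and add $p-1$ white leaves with $s_e=1$, at most $(\mu_i-1)/2$ of them at the vertex $i$. Hence every $k$ from $1$ to $g+n-1$ occurs.

(2) We have $T_1(u)=\zeta_n(D;u)$, which gives the value of $\Vol_1^\pm(\mu)$. Also $T_1(1)-\zeta(D)=\zeta(2g)-\zeta(D)=O(4^{-g})$. All coefficients are nonnegative, so it remains to show that $\sum_{p\ge2}T_p(1)=O(1/g)$.

A decoration is determined by the tree and the numbers $g_a$, as one sees by removing leaves one at a time. We may thus bound $T_p(1)$ by summing over all trees and all compositions $g=g_1+\dots+g_p$. The classical enumeration of bipartite trees by degrees is
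\[\sum_{\text{trees}}\prod_iv_i^{\deg i-1}\prod_a(v'_a)^{b_a-1}=\Bigl(\sum_iv_i\Bigr)^{p-1}\Bigl(\sum_av'_a\Bigr)^{n-1}.\]
So for given degrees $b_a$, the weights $\prod(2\mu_i)^{\deg i-1}$ add up to $(2|\mu|)^{p-1}(n-1)!/\prod(b_a-1)!$. By the Vandermonde identity,
\[\sum_{(b_a)}\prod_a\frac{(2g_a+b_a-2)!}{(b_a-1)!}=\binom{|\mu|}{n-1}\prod_a(2g_a-1)!.\]
At $u=1$ each zeta factor equals $\zeta(2g_a)<2$. Since all $\mu_i\ge3$, we have $|\mu|\le3g$. Therefore
\[T_p(1)\le\frac{2^p(6g)^{p-1}}{p!}\cdot\frac{\Sigma_p(g)}{(2g-1)!},\qquad\Sigma_p(g)=\sum_{g_1+\dots+g_p=g}\prod_a(2g_a-1)!.\]

In $\Sigma_2(g)$ the extreme terms equal $(2g-3)!$. For $g\ge4$ the other $g-3$ terms are each at most $6(2g-5)!$. So $\Sigma_2(g)\le3(2g-3)!$, and induction on $p$ gives $\Sigma_p(g)\le3^{p-1}(2g-2p+1)!$. Finally, $N!\ge(N/e)^N$ implies $(2g-1)!/(2g-2p+1)!\ge(g/e)^{2p-2}$. Thus $T_p(1)\le\frac2{p!}(36e^2/g)^{p-1}$, and the sum over $p\ge2$ is $O(1/g)$.
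\end{proof}

\section{Remarks on the hyperelliptic component}\label{sec:hyp}

The hyperelliptic component of $\cH(2g-1)$ has parity $\lfloor(g+1)/2\rfloor$ modulo $2$, and there is at most one other component of each parity \cite{KZ}. The unsigned $k$-cylinder contribution is given by \cite[Theorem 1.1]{Yak}, and the signed one by \eqref{eq:minimal}. The next formula therefore determines the contribution to every component.

\begin{proposition}
For $g\ge2$ and $1\le k\le g$, the contribution of $k$-cylinder surfaces to the volume of $\cH(2g-1)^{\rm hyp}$ is
\[\frac2{(2g-1)!}\cdot\frac{(2g-3)!!}{(2g-2k+1)!!\;k!}\ [t^{2g}]\Bigl(\sum_{s\ge1}(2s-1)\zeta(2s)\,t^{2s}\Bigr)^k.\]
\end{proposition}

\begin{proof}
We use Lindsey's description of the cylinder diagrams \cite{Lin}. The hyperelliptic involution preserves each cylinder, and the diagrams correspond to plane trees with $k$ vertices and $a=2g-2k+1$ additional unpaired half-edges. Vertices are cylinders. The half-edges at a vertex, in cyclic order, are the saddle connections on its top boundary. The two halves of an edge have equal length, and the lengths are otherwise free.

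For heights $h_1,\dots,h_k$, give an edge $vv'$ the weight $1/(h_v+h_{v'})$ and an unpaired half-edge at $v$ the weight $1/h_v$. The product of these weights is the integral of $e^{-\sum h_vw_v}$ over all lengths. Let $F_a(h_1,\dots,h_k)$ be the sum of these products over trees with labelled vertices, each divided by its number of automorphisms. The twists contribute a factor $w_1\cdots w_k$. By the proof of Lemma \ref{lem:abel}, the required contribution is
\begin{equation}\label{eq:hyp}
\frac2{(2g-1)!\,k!}\sum_{h_1,\dots,h_k\ge1}(-\partial_{h_1})\cdots(-\partial_{h_k})F_a .
\end{equation}

To compute the rational function $F_a$, take the $h_v$ positive and distinct. Let $F$ be the generating series of such weighted trees with any number of vertices, coloured by $1,\dots,k$. Mark vertices of colour $v$ by $e_v$ and unpaired half-edges by $x$, so that $F_a=[x^ae_1\cdots e_k]F$. Let $c_v$ be the series of trees planted at a vertex of colour $v$. These series converge for small $x$ and $e_v$. Decomposing at the root gives
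\[c_v=\frac{e_v}{Q(h_v)},\qquad Q(h)=1-\frac xh-\sum_v\frac{c_v}{h+h_v},\qquad\partial_xF=\sum_v\frac{c_v}{h_v}.\]
The function $Q(h)Q(-h)$ is even and equals $1$ at infinity. It has polar part $-x^2/h^2$ at $0$ and residue $-e_v$ at $-h_v$. Hence
\[Q(h)Q(-h)=1-\frac{x^2}{h^2}-2\phi(h),\qquad\phi(h)=\sum_v\frac{e_vh_v}{h_v^2-h^2}.\]
The numerator of $Q$ has one zero $\kappa$ near $0$ and one zero $\kappa_v$ near each $-h_v$. By the last identity, the $\kappa_v$ are even functions of $x$, while $\kappa$ is the odd function defined by $x=\kappa\sqrt{1-2\phi(\kappa)}$. Taking the logarithmic derivative of
$hQ(h)=(h-\kappa)\prod_v\frac{h-\kappa_v}{h+h_v}$
at $h=0$ gives
\[\partial_xF=1-\frac x\kappa-x\sum_v\Bigl(\frac1{\kappa_v}+\frac1{h_v}\Bigr).\]
The last term is odd in $x$ and $a$ is odd, so $aF_a=-[x^{a-1}e_1\cdots e_k]\,x/\kappa$. Apply \eqref{eq:lagrange} with $P=\frac12\log(1-2\phi)$, $c=1$ and $N=a-1$:
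\[
F_a=\frac{[h^{a-1}e_1\cdots e_k]\,(1-2\phi(h))^{-(a-2)/2}}{a(a-2)}
=\frac{(2g-3)!!}{a!!}\sum_{\substack{s_1+\dots+s_k=g\\ s_v\ge1}}\prod_vh_v^{1-2s_v}.
\]
Substituting this into \eqref{eq:hyp} finishes the proof.
\end{proof}

\begin{example}
In genus $4$, the contributions to the three components of $\cH(7)$ are $\pi^8/2520$ times the following numbers.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
k&1&2&3&4\\\hline
\text{odd}&\frac1{70}&\frac{293}{11340}&\frac{11}{540}&\frac1{162}\\
\text{even, not hyperelliptic}&\frac{22}{4725}&\frac{263}{14175}&\frac2{135}&\frac1{243}\\
\text{hyperelliptic}&\frac1{9450}&\frac{163}{113400}&\frac1{432}&\frac5{10368}
\end{array}
\]
The rows give the volumes $\pi^8/37800$, $32\pi^8/1913625$ and $\pi^8/580608$.
\end{example}

\begin{thebibliography}{CMSZ}
\bibitem[Ati]{Ati} M. F. Atiyah, \emph{Riemann surfaces and spin structures}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 4 (1971).
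\bibitem[BPV]{BPV} A. Bud, G. Politopoulos, S. Velstra, \emph{Spin volumes of minimal strata and Chiodo integrals}, arXiv:2608.23334.
\bibitem[CMSZ]{CMSZ} D. Chen, M. M\"oller, A. Sauvaget, D. Zagier, \emph{Masur--Veech volumes and intersection theory on moduli spaces of abelian differentials}, Invent. Math. 222 (2020).
\bibitem[Del]{Del} V. Delecroix, \emph{Cardinality of Rauzy classes}, Ann. Inst. Fourier 63 (2013).
\bibitem[DGZZ]{DGZZ} V. Delecroix, \'E. Goujard, P. Zograf, A. Zorich, \emph{Contribution of one-cylinder square-tiled surfaces to Masur--Veech volumes}, Ast\'erisque 415 (2020).
\bibitem[EMZ]{EMZ} A. Eskin, H. Masur, A. Zorich, \emph{Moduli spaces of abelian differentials: the principal boundary, counting problems, and the Siegel--Veech constants}, Publ. Math. IH\'ES 97 (2003).
\bibitem[EO]{EO} A. Eskin, A. Okounkov, \emph{Asymptotics of numbers of branched coverings of a torus and volumes of moduli spaces of holomorphic differentials}, Invent. Math. 145 (2001).
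\bibitem[EOP]{EOP} A. Eskin, A. Okounkov, R. Pandharipande, \emph{The theta characteristic of a branched covering}, Adv. Math. 217 (2008).
\bibitem[Iva]{Iva} V. N. Ivanov, \emph{Gaussian limit for projective characters of large symmetric groups}, J. Math. Sci. 121 (2004).
\bibitem[KZ]{KZ} M. Kontsevich, A. Zorich, \emph{Connected components of the moduli spaces of Abelian differentials with prescribed singularities}, Invent. Math. 153 (2003).
\bibitem[Lin]{Lin} K. Lindsey, \emph{Counting invariant components of hyperelliptic translation surfaces}, Israel J. Math. 210 (2015).
\bibitem[Mac]{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.
\bibitem[Mat]{Mat} S. Matsumoto, \emph{Polynomiality of shifted Plancherel averages and content evaluations}, arXiv:1512.04168.
\bibitem[Mum]{Mum} D. Mumford, \emph{Theta characteristics of an algebraic curve}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 4 (1971).
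\bibitem[Sau]{Sau} A. Sauvaget, \emph{Volumes and Siegel--Veech constants of $\cH(2g-2)$ and Hodge integrals}, Geom. Funct. Anal. 28 (2018).
\bibitem[Sch]{Sch} I. Schur, \emph{\"Uber die Darstellung der symmetrischen und der alternierenden Gruppe durch gebrochene lineare Substitutionen}, J. Reine Angew. Math. 139 (1911).
\bibitem[Ser]{Ser} J.-P. Serre, \emph{Rev\^etements \`a ramification impaire et th\^eta-caract\'eristiques}, C. R. Acad. Sci. Paris S\'er. I 311 (1990).
\bibitem[Ste]{Ste} J. R. Stembridge, \emph{Shifted tableaux and the projective representations of symmetric groups}, Adv. Math. 74 (1989).
\bibitem[Yak1]{Yak} I. Yakovlev, \emph{Contribution of $n$-cylinder square-tiled surfaces to Masur--Veech volume of $\cH(2g-2)$}, Geom. Funct. Anal. 33 (2023); arXiv:2209.12348.
\bibitem[Yak2]{Yak2} I. Yakovlev, \emph{Metric ribbon graphs}, PhD thesis, Universit\'e de Bordeaux, 2024.
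\bibitem[Zor]{Zor} A. Zorich, \emph{Square tiled surfaces and Teichm\"uller volumes of the moduli spaces of abelian differentials}, in: Rigidity in dynamics and geometry, Springer, 2002.
\end{thebibliography}
\end{document}
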